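\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\MM}{\mathbb M}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\X}{\mathscr X}
\newcommand{\et}{\mathrm{et}}
\newcommand{\lo}{\mathrm{ll}}
\newcommand{\mult}{\mathrm{m}}
\newcommand{\ordi}{\mathrm{ord}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Spec}{Spec}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Crystalline cohomology of Galois covers]{A local--global decomposition of the crystalline cohomology of Galois covers of curves}
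\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finite group $G$ act on a smooth projective curve $X$ over an algebraically closed field of characteristic $p$. We decompose $H^1_{cris}(X/W)$, up to an explicit projective summand that vanishes for $p$-groups, into a global part and the crystalline cohomologies of the Harbater--Katz--Gabber covers attached to the branch points. The decomposition respects the action of $G$, the cup product and the Hodge filtration, and it respects Frobenius up to a $G$-trace. Nothing is assumed about $p$, $G$ or the ramification. Reduction modulo $p$ recovers Garnek's decomposition for generic $p$-group covers. We also show that the error in Frobenius cannot be removed for any non-trivial $p$-group, and that over ordinary curves it can always be removed modulo $p$ exactly when this group is $\ZZ/2$.
\end{abstract}
\maketitle

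\section{Introduction}
Let $k$ be an algebraically closed field of characteristic $p>0$ and let $\pi:X\to Y$ be a Galois cover of smooth projective connected curves over $k$, with group $G$. If $p\nmid\#G$, the formula of Chevalley and Weil \cite{CW} expresses the cohomology of $X$, as a representation of $G$, through the genus $g_Y$ and one term for each branch point. For groups with a cyclic $p$-Sylow subgroup, the genus and the ramification data still determine the holomorphic differentials \cite{BCK}, the de~Rham cohomology \cite{GK} and the crystalline cohomology \cite{G3}. For other groups finer local information is needed in general.

Garnek conjectured in \cite{G1} that for $p$-groups the Hodge and de~Rham cohomologies split into a global part and parts depending only on the completed local rings. In \cite[Theorem~1.2]{G2} he proved this, with local parts given by Harbater--Katz--Gabber covers (\emph{HKG-covers}), under two assumptions:
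\begin{itemize}
\item[(A)] all stabilizers of points are normal in $G$,
\item[(B)] $k(X)$ contains a ``magical element'', that is, a function of non-zero trace whose poles obey certain bounds.
\end{itemize}
That theorem concerns $k[G]$-modules and says nothing about the Frobenius $F$ or the Verschiebung $V$. A crystalline version is asked for in the introduction of \cite{G1}. A decomposition of $H^1_{dR}(X)$ compatible with $F$ and $V$ is known for double covers in characteristic $2$, by Elkin and Pries \cite{EP} for $Y=\PP^1$ and by Booher, Groen and Kramer-Miller \cite{BGK} for ordinary $Y$. Examples show that it does not exist in general, see the introductions of \cite{G1,BGK}. For cyclic $p$-groups, Kramer-Miller and Upton \cite{KU} compare the contact of the Newton and Hodge polygons of a cover with that of its HKG-covers.

In this paper we prove an integral decomposition that keeps track of the cup product, the Hodge filtration and Frobenius, for every cover and every finite group.

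\medskip
Write $W=W(k)$, with Frobenius $\sigma$, and $D(X):=H^1_{cris}(X/W)$. A \emph{polarized lattice} is a $W[G]$-module $M$, finite free over $W$, with a perfect invariant alternating form and a submodule $\Fil M\supset pM$ whose image in $M/pM$ is Lagrangian. Direct sums of polarized lattices are always orthogonal. The main example is $D(X)$, with the cup product and with $\Fil D(X)=VD(X)$, the preimage of $H^0(X,\Omega_X)\subset H^1_{dR}(X)$. Any $W[G]$-lattice $T$ gives another one:
\[
\HH(T):=T\oplus T^\vee,\qquad \Fil\HH(T):=T\oplus pT^\vee,\qquad
\langle (t,f),(t',f')\rangle:=f'(t)-f(t').
\]
For a $\ZZ_p[G]$-lattice $T$ we put $\HH(T):=\HH(W\otimes T)$, with $F=p\sigma\oplus\sigma$ and $V=pF^{-1}$. A \emph{trace} is a map of the form $\tr(\theta):=\sum_{g\in G}g\theta g^{-1}$, where $\theta$ is $W$-linear.

We now define the local parts. Let $B\subset Y(k)$ be the branch locus. For each $Q\in B$ fix a uniformizer in $k(Y)$ and a point of $X$ above $Q$. Let $G_Q$ be the stabilizer of this point and $G_{Q,1}$ the $p$-Sylow subgroup of $G_Q$. By \cite{Ha} and \cite[Theorem~1.4.1]{Katz}, there is a connected $G_Q$-cover $\X_Q^\circ\to\PP^1$, \'etale outside $\{0,\infty\}$ and tame over $0$, whose completion over $\infty$ is the completion of $\pi$ at the chosen point. Let $\X_Q=\bigsqcup_{G/G_Q}\X_Q^\circ$ be the induced $G$-cover, so that $D(\X_Q)=\Ind_{G_Q}^G D(\X_Q^\circ)$.

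The stabilizer $C_Q$ of a point of $\X_Q^\circ$ above $0$ is cyclic of order $c_Q=[G_Q:G_{Q,1}]$. Let $\chi_Q$ be the Teichm\"uller lift of its character on the tangent space at that point, and put
\[
\nu:=\sum_{Q\in B}\sum_{i=0}^{c_Q-1}\frac{i}{c_Q}\Ind_{C_Q}^G\chi_Q^i.
\]

For the global part, let $I_G\subset\ZZ_p[G]$ be the augmentation ideal and let $I_{G,H}:=\ker(\ZZ_p[G]\to\ZZ_p[G/H])$. Choose $r\ge g_Y$ and $g_1,\dots,g_r\in G$ which together with the groups $G_Q$ generate $G$. Define
\[
\mc R_{X/Y}:=\ker\Big(\ZZ_p[G]^{r}\oplus\bigoplus_{Q\in B}I_{G,G_Q}\twoheadrightarrow I_G\Big),
\qquad ((a_i),(b_Q))\mapsto\sum_i a_i(g_i-1)+\sum_Q b_Q.
\]

\begin{Theorem}\label{main}
Let $G$ be any finite group and $\pi:X\to Y$ any $G$-cover. Then $\nu$ is the character of a projective $W[G]$-module $N_{X/Y}$, and there is an isomorphism of polarized lattices
\[
D(X)\oplus\HH\big(W[G]^{r-g_Y}\oplus N_{X/Y}\big)\;\cong\;
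\MM:=\HH(\mc R_{X/Y})\oplus\bigoplus_{Q\in B}D(\X_Q)
\]
whose restriction $\alpha:D(X)\to\MM$ has the property that $F\alpha F^{-1}-\alpha$ is a trace.
\end{Theorem}

For $p$-groups the projective term disappears. Write $D(X)=D(X)^{\ordi}\oplus D(X)^{\lo}$ for the decomposition into the ordinary and the local-local part.

\begin{Theorem}\label{pgroup}
Let $G$ be a $p$-group. Then one can take $r=g_Y$, and with this choice the following hold.
\begin{enumerate}
\item There is an isomorphism of polarized lattices $D(X)\cong\MM$ which carries $F$ and $V$ to $uF$ and $Vu^{-1}$, where $u$ is a symplectic $W[G]$-automorphism of $\MM$ and $u-1$ is a trace.
\item If $Y$ is ordinary, it can be chosen as the sum of an isomorphism $D(X)^{\ordi}\cong\HH(\mc R_{X/Y})$ commuting with $F$ and $V$, and an isomorphism $D(X)^{\lo}\cong\bigoplus_Q D(\X_Q)$ commuting with $F$ and $V$ modulo $I_G$.
\end{enumerate}
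\end{Theorem}

Put $\bar{\mc R}:=k\otimes\mc R_{X/Y}$. Reducing (1) modulo $p$ gives, for every $p$-group cover,
\begin{align*}
H^0(X,\Omega_X)&\cong\bar{\mc R}\oplus\textstyle\bigoplus_Q H^0(\X_Q,\Omega_{\X_Q}),\\
H^1(X,\mc O_X)&\cong\bar{\mc R}^\vee\oplus\textstyle\bigoplus_Q H^1(\X_Q,\mc O_{\X_Q}),\\
H^1_{dR}(X)&\cong\bar{\mc R}\oplus\bar{\mc R}^\vee\oplus\textstyle\bigoplus_Q H^1_{dR}(\X_Q).
\end{align*}
Under (A) and (B) the groups $G_Q$ generate $G$ \cite[Lemma~3.6]{G1}. Taking all $g_i=1$ we get $\bar{\mc R}=k[G]^{g_Y}\oplus I_{X/Y}$ in the notation of \cite{G2}, and the formulas become the main theorem of that paper. For $G=\ZZ/2$, part (2) gives the decomposition with $F$ and $V$ of \cite{EP,BGK} over $k$.

One would like to have $u=1$, at least for $Y=\PP^1$ or modulo $p$. The next result settles this for every $p$-group.

\begin{Theorem}\label{sharp}
Let $G$ be a non-trivial $p$-group.
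\begin{enumerate}
\item There is a $G$-cover of $\PP^1$ for which no $W[G]$-isomorphism $D(X)^{\lo}\cong\bigoplus_QD(\X_Q)$ commutes with $F$ and $V$ modulo $I_G^2$.
\item An isomorphism $H^1_{dR}(X)\cong\MM/p\MM$ compatible with $G$, $F$ and $V$ exists for all $G$-covers of ordinary curves (with $r=g_Y$) if and only if $\#G=2$. If $\#G>2$, it fails for a cover of $\PP^1$.
\end{enumerate}
\end{Theorem}

Theorem~\ref{main} reduces the computation of the lattice $D(X)$ to HKG-covers. We do not compute the local parts in general, but here are two cases. The first extends \cite[Theorem~1.1]{G3} over $k$, and the second lifts the Klein four computation of \cite{G2}.

\begin{Corollary}\label{explicit}
\begin{enumerate}
\item If all the groups $G_{Q,1}$ are cyclic, the $W[G]$-module $D(X)$ is determined by $g_Y$, the ramification groups and the fundamental characters.
\item Let $p=2$ and $G=(\ZZ/2)^2$. For $Q\in B$, let $H_Q$ be the last non-trivial ramification group. Let $m_Q$ and $M_Q$ be the least and the greatest jump at $Q$ of the three quadratic subcovers, an unramified one being counted with jump $1$. Then, as $W[G]$-modules and with $r=g_Y$,
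\[
D(X)\cong W\otimes\Big(\mc R_{X/Y}\oplus\mc R_{X/Y}^\vee\oplus
\bigoplus_{Q\in B}\big(I_{G,H_Q}^{\oplus(M_Q-m_Q)}\oplus(I_G\oplus I_G^\vee)^{\oplus(m_Q-1)/2}\big)\Big).
\]
\end{enumerate}
\end{Corollary}

\begin{Example}\label{ex}
Let $p=2$ and let $X\to\PP^1$ be the Klein four cover $y_0^2+y_0=x^3$, $y_1^2+y_1=x^{-3}$, of genus $5$. The stabilizers $G_0$ and $G_\infty$ are distinct subgroups of order $2$. Each of $\X_0$, $\X_\infty$ consists of two copies of the curve $y^2+y=x^3$. The lattice $\mc R_{X/Y}\cong I_{G,G_0}\cap I_{G,G_\infty}$ is the character $\varepsilon$ that is non-trivial on both stabilizers. Hence
$D(X)\cong W\otimes(\varepsilon\oplus I_{G,G_0}\oplus I_{G,G_\infty})^{\oplus2}$.
\end{Example}

The idea of the proof is that Serre's Witt vector cohomologies \cite{Se} of $X$ and of $\bigsqcup_Q\X_Q$ are quotients of one module of principal parts. In place of a magical element we use a Witt vector of trace one with unrestricted poles, which always exists. The treatment of the ordinary part follows the study of $p$-rank representations by Nakajima \cite{Na1}, Borne \cite{Bo} and Stalder \cite{St}. For tame covers, $N_{X/Y}$ is the ramification module of Kani \cite{Kani} and Nakajima \cite{Na2}. For \'etale $\ZZ/p$-covers, the de~Rham cohomology with $F$ and $V$ was studied by Cais and Ulmer \cite{CU}.

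\subsection*{Outline of the paper}
Section~\ref{s:prelim} recalls the de~Rham--Witt description of $D(X)$. Section~\ref{s:lat} shows how an isometry modulo traces can be corrected to a true one. In Section~\ref{s:hkg} we compare $D(X)^{\lo}$ with the cohomology of the HKG-covers. Theorems~\ref{main} and~\ref{pgroup} and Corollary~\ref{explicit} are proven in Section~\ref{s:proof}, and Theorem~\ref{sharp} in Section~\ref{s:sharp}.

\section{Preliminaries}\label{s:prelim}
Groups act on functions by $gf=f\circ g^{-1}$. A \emph{Dieudonn\'e module} will mean a $W[G]$-module, not necessarily finitely generated, with equivariant $\sigma$- and $\sigma^{-1}$-linear maps $F$ and $V$ such that $FV=VF=p$ and $V$ is injective. If it is finite free over $W$, it decomposes functorially as $M^{\et}\oplus M^{\lo}\oplus M^{\mult}$. Here $F$ is bijective on $M^{\et}$, $V$ is bijective on $M^{\mult}$, and both are topologically nilpotent on $M^{\lo}$. We put $M^{\ordi}:=M^{\et}\oplus M^{\mult}$.

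Let $Z$ be a smooth projective curve over $k$, possibly disconnected. The cup product satisfies $\langle Fx,Fy\rangle=p\,\sigma\langle x,y\rangle$. Thus $D(Z)^{\et}$ and $D(Z)^{\mult}$ are isotropic, dual to each other and orthogonal to $D(Z)^{\lo}$. We use the following facts from \cite[I.1--2, II.1--5]{Il}.
\begin{itemize}
\item Crystalline cohomology, with its product, is the hypercohomology of $W\mc O_Z\to W\Omega^1_Z$, and first Chern classes are given by $d\log$. We have $H^2_{cris}(Z/W)=H^1(Z,W\Omega^1)$ and an exact sequence
\[
0\to H^0(Z,W\Omega^1)\to D(Z)\to H^1(Z,W\mc O)\to0.
\]
The surjection commutes with $F$ and $V$ and has kernel $D(Z)^{\mult}$.
\item The sheaves $W_n\Omega^i$ are coherent over $W_n\mc O$, commute with \'etale base change and have no non-zero sections with finite support.
\item $W_n\Omega^1_{k[t,t^{-1}]}$ is spanned over $W$ by exact forms and the forms $[t]^i\,d\log[t]$, $i\in\ZZ$.
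\end{itemize}

Let $R\subset Z(k)$ be a finite set meeting every component, and write $Z\setminus R=\Spec A$. Let $\mc O$ be the product of the henselian local rings at the points of $R$, let $\mf m$ be its radical and let $L$ be its total ring of fractions. We call elements of $W\Omega^i_{\mc O}$ \emph{regular}. Cohomology with supports in $R$ and \'etale excision give exact sequences
\begin{equation}\label{e:pp}
0\to H^0(Z,W\Omega^i)\to W\Omega^i_A\to W\Omega^i_L/W\Omega^i_{\mc O}\to H^1(Z,W\Omega^i)\to0
\qquad(i=0,1).
\end{equation}
They hold first at each finite level $n$. They pass to the limit because at finite level the outer terms have finite length and the inner terms have surjective transition maps. In the same way,
\begin{equation}\label{e:cocycles}
D(Z)=\frac{\{(\omega,f)\in W\Omega^1_A\times W(L):\ \omega-df\text{ is regular}\}}
{\{(dh,h+h'):\ h\in W(A),\ h'\in W(\mc O)\}}.
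\end{equation}
Let $\res:W\Omega_L^1\to H^1(Z,W\Omega^1)\to W$ be the map from \eqref{e:pp} followed by the crystalline trace. It is the limit of maps $W_n\Omega^1_L\to W_n$, and it kills regular forms, exact forms and $W\Omega^1_A$.

\begin{Lemma}\label{l:res}
\begin{enumerate}
\item The map $\res$ depends only on the $k$-algebra $\mc O$, not on $Z$. In particular, it is invariant under automorphisms of $\mc O$.
\item Up to a universal sign, which we suppress,
$\langle(\omega,f),(\eta,h)\rangle=\res(f\eta-h\omega+h\,df)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Consider one factor of $\mc O$, at a point $P$, and any uniformizer $t$ of it. This factor is the henselization of $k[t]$ at $0$. So at level $n$ the principal parts at $P$ are spanned by exact forms and the forms $[t]^id\log[t]$. For $i\ne0$ the form $i[t]^id\log[t]$ is exact. Since $W$ is torsion-free, $\res([t]^id\log[t])=0$. The principal part of $d\log[t]$ does not depend on $t$ and represents the Chern class of $\mc O_Z(P)$, up to a universal sign. This class has trace $1$. These values determine $\res$ at every level.

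(2) Adding $h'\in W(\mc O)$ to $h$ changes the form in brackets by the regular form $-h'(\omega-df)$. Adding it to $f$ changes the form by $h'(\eta-dg_0)+d(g_0h')$ with $g_0=h$, a regular form plus an exact one. Neither affects the residue. At level $n$ we may therefore take $f$ and $h$ to be Witt vectors of rational functions on $Z$. Then $f\eta-h(\omega-df)$ is the \v Cech cup product for the covering by $\Spec A$ and a small neighbourhood of $R$.
\end{proof}

At level one, \eqref{e:cocycles} and Lemma~\ref{l:res}(2) are the description of $H^1_{dR}$ given in \cite[\S2]{BGK}.

\section{Polarized lattices modulo traces}\label{s:lat}
A \emph{filtered module} is a $W[G]$-module $M$ with a submodule $\Fil M\supset pM$. It is a \emph{filtered lattice} if it is finite free over $W$. In that case it has an \emph{adapted} $W$-basis, that is, a basis part of which generates $\Fil M/pM$. A $W$-linear map is \emph{filtered} if it preserves $\Fil$. A bilinear form $c$ is \emph{filtered} if $c(\Fil M,\Fil M)\subset pW$. Put $c^t(x,y):=c(y,x)$ and $\tr(c)(x,y):=\sum_g c(g^{-1}x,g^{-1}y)$.

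We call a map \emph{negligible} if it is the trace of a filtered map. We write $\alpha\sim\beta$ if $\alpha-\beta$ is negligible. Negligible maps form an ideal among filtered equivariant maps, and a map that is invertible modulo this ideal is a \emph{stable isomorphism}. An alternating form is \emph{negligible} if it equals $\tr(c-c^t)$ for a filtered form $c$. Such forms are preserved by pullback along filtered equivariant maps. A \emph{stable isometry} $\alpha:(M,b)\to(M',b')$ of polarized lattices is a stable isomorphism such that $\alpha^*b'-b$ is negligible.

The aim of this section is the following result, valid also for $p=2$.

\begin{Proposition}\label{p:rigid}
Let $\alpha:M\to M'$ be a stable isometry of polarized lattices.
\begin{enumerate}
\item There are projective $W[G]$-modules $T_1,T_2$ and an isomorphism of polarized lattices $M\oplus\HH(T_1)\cong M'\oplus\HH(T_2)$ whose component $M\to M'$ is $\alpha$.
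\item If $T_1\cong T\oplus T_2$, there is an isomorphism of polarized lattices $M\oplus\HH(T)\cong M'$ whose restriction $\alpha'$ to $M$ satisfies $\alpha'\sim\alpha$.
\end{enumerate}
\end{Proposition}

For a filtered lattice $M$ let $M[G]:=W[G]\otimes_WM$, with $G$ acting on the first factor and with filtration $W[G]\otimes\Fil M$. A negligible map $\tr(\theta)$ with source $M$ is the composite of
\[
\iota:M\to M[G],\qquad x\mapsto\sum_g g\otimes g^{-1}x,
\]
and $g\otimes x\mapsto g\theta(x)$. Call a filtered lattice \emph{projective} if its identity is negligible. Equivalently, it is a direct summand of some $M[G]$. If $T$ is a projective $W[G]$-module, then $\HH(T)$ is projective.

\begin{Lemma}\label{l:proj}
\begin{enumerate}
\item Every invariant filtered alternating form $b$ on a projective filtered lattice is negligible.
\item If $\alpha\sim\beta$ are filtered equivariant maps from a filtered lattice $M$ to a polarized lattice $(M',b')$, then $\alpha^*b'-\beta^*b'$ is negligible.
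\item Every projective polarized lattice $(P,b)$ is isomorphic to $\HH(T)$ for a projective $W[G]$-module $T$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Extending the form by zero, we may assume that the lattice is $M[G]$. It has an adapted basis permuted freely by $G$. The group $G\times\ZZ/2$ acts on ordered pairs of basis vectors, the second factor by exchange. If $(x,y)$ has a non-trivial stabilizer, then $(x,y)=(gy,gx)$ for some $g$. Hence $b(x,y)=b(y,x)=-b(x,y)$, and $b(x,y)=0$. Choose one pair in each free orbit. Let $c$ agree with $b$ on the chosen pairs and vanish on all other pairs. Then $c$ is filtered and $b=\tr(c-c^t)$.

(2) Write $\alpha-\beta=\gamma=\tr(\theta)$ with $\theta$ filtered, and put $c(x,y):=b'(\theta x,\beta y)$. Then $\alpha^*b'-\beta^*b'=\gamma^*b'+\tr(c-c^t)$. The form $\gamma^*b'$ is pulled back from $M[G]$, so it is negligible by (1).

(3) By Higman's criterion, $P$ is projective over $W[G]$ and $P/\Fil P$ is projective over $k[G]$. Lifting idempotents, we get $P=T\oplus T'$ with $\Fil P=T+pP$. The form pairs $T$ and $T'$ perfectly, and $b|_T\equiv0\pmod p$.

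Suppose that $b|_T\equiv0\pmod{p^n}$ with $n\ge1$. By (1), applied to $T$ with the filtration $pT$, we have $b|_T=p^n(h-h^t)$ for an invariant form $h$. Define an equivariant map $\gamma:T\to p^nT'$ by $b(x,\gamma y)=-p^nh(x,y)$. On the graph of $\gamma$ the form $b$ vanishes modulo $p^{2n}$. Replacing $T$ by this graph, iterating and passing to the limit, we make $T$ isotropic. One more such step, with $T$ and $T'$ exchanged and $n=0$, makes $T'$ isotropic. Then $P\cong\HH(T)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:rigid}]
In a polarized lattice, $\Fil$ is the set of $x$ with $b(x,\Fil)\subset pW$. Hence the adjoint $j^*$ of a filtered map $j$ is filtered.

(1) Write $b-\alpha^*b'=\tr(c-c^t)$ with $c$ filtered. On $P:=M[G]$ consider the invariant filtered form $\tilde c(g\otimes x,h\otimes y):=\delta_{g,h}\,c(x,y)$. Filter $P^\vee$ by the functionals that map $\Fil P$ into $pW$. With its standard alternating form, $P\oplus P^\vee$ is a projective polarized lattice. By Lemma~\ref{l:proj}(3) we may identify it with some $\HH(T_2)$. The map
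\[
j:M\to M'':=M'\oplus\HH(T_2),\qquad x\mapsto\big(\alpha x,\ \iota x,\ \tilde c(\,\cdot\,,\iota x)\big)
\]
is filtered and equivariant. It pulls the form back to $\alpha^*b'+\tr(c-c^t)=b$. Thus $j^*j=1$, and $M''=jM\oplus\ker j^*$ as polarized lattices. Since $j$ is a stable isomorphism, $jj^*\sim1$. So $\ker j^*$ is projective, and hence of the form $\HH(T_1)$.

(2) We use the reflection argument familiar from Witt's cancellation theorem. We have two isometric embeddings $i_1,i_2:\HH(T_2)\to M''$, with orthogonal complements $jM\oplus\HH(T)$ and $M'$ respectively. Precompose $i_1$ with the automorphism $t\oplus t^{-1}$ of $\HH(T_2)$, where $t\in W^\times$, and put $\lambda:=1-i_2^*i_1$. As $\lambda$ is filtered, it is block triangular modulo $p$. Its diagonal blocks are $1-tA_1$ and $1-t^{-1}A_2$, with $A_1,A_2$ independent of $t$. Since $k$ is infinite, we can choose $t$ so that $\lambda$ is invertible. Its inverse is filtered by the Cayley--Hamilton theorem.

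Put $e:=i_1-i_2$ and $s:=1-e\lambda^{-1}e^*$. From $e^*i_1=\lambda$ and $e^*e=\lambda+\lambda^*$ we get $si_1=i_2$ and $s^*s=1$. So $s$ is an automorphism of the polarized lattice $M''$ that maps $jM\oplus\HH(T)$ onto $M'$. Finally $s\sim1$, because $s-1$ factors through $\HH(T_2)$.
\end{proof}

We filter a Dieudonn\'e module by $\Fil M:=VM$. For a filtered map $\alpha$ between Dieudonn\'e modules, $\alpha^\phi:=V^{-1}\alpha V$ is a well-defined $W$-linear map, and $\alpha^\phi F=F\alpha$. Call a filtered equivariant map $\alpha$ \emph{stably $F$-linear} if $\alpha^\phi-\alpha$ is a trace (of a map that need not be filtered). We have $(\beta\alpha)^\phi=\beta^\phi\alpha^\phi$ and $\tr(\theta)^\phi=\tr(\theta^\phi)$. Therefore stable $F$-linearity is preserved by composition, by $\sim$ and by passing to a stable inverse. By Lemma~\ref{l:proj}(2), a stable inverse of a stable isometry is a stable isometry.

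\section{Comparison with HKG-covers}\label{s:hkg}
Fix a non-empty finite set $S\subset Y(k)$ containing $B$. For $Q\in S\setminus B$ let $G_Q=1$ and let $\X_Q$ be the trivial $G$-cover of $\PP^1$. Such points contribute nothing to $\MM$ or $\nu$. Put $\X:=\bigsqcup_{Q\in S}\X_Q$ and $R:=\pi^{-1}(S)$.

The uniformizer at $Q$ identifies the henselizations of $Y$ at $Q$ and of $\PP^1$ at $\infty$. A henselian discretely valued field and its completion have equivalent categories of finite \'etale algebras. Hence $R$ is identified with the fibre of $\X$ over $\infty$, and the rings $\mc O$ and $L$ of Section~\ref{s:prelim}, with their $G$-actions, are the same for $(X,R)$ and $(\X,R)$. Each component of $\X$ contains exactly one point of $R$.

The map $\X_Q^\circ\to\X_Q^\circ/G_{Q,1}\cong\PP^1$ is a $p$-group cover, totally ramified over one point and \'etale elsewhere. By the Deuring--Shafarevich formula \cite{Cr}, $\X_Q^\circ$ has $p$-rank zero. Thus
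\begin{equation}\label{e:prank}
D(\X)=D(\X)^{\lo}=H^1(\X,W\mc O),\qquad H^0(\X,W\Omega^1)=0.
\end{equation}

Let $W(\mf m)$ be the set of Witt vectors with all components in $\mf m$, and consider the Dieudonn\'e module
\[
\mc L:=W(L)/W(\mf m).
\]
For $Z\in\{X,\X\}$ write $Z\setminus R=\Spec A_Z$. Since $A_Z\cap\mf m=0$, we have $W(A_Z)\subset\mc L$ and $W(A_Z)\cap V\mc L=VW(A_Z)$. Let $q_Z:\mc L\to E_Z:=\mc L/W(A_Z)$ be the quotient map. By \eqref{e:pp} there is an exact sequence
\begin{equation}\label{e:E}
0\to H^0(Z,W\mc O)\to W^R\to E_Z\to H^1(Z,W\mc O)\to0.
\end{equation}
So $E_Z$ is a Dieudonn\'e module, finite free over $W$, and
\[
E_{\X}=D(\X),\qquad E_X=E_X^{\et}\oplus D(X)^{\lo}.
\]

\begin{Theorem}\label{t:ll}
The $W[G]$-module $E_X^{\et}$ is projective, and there is a stably $F$-linear stable isometry $D(\X)\to D(X)^{\lo}$.
\end{Theorem}

\begin{Lemma}\label{l:split}
Let $Z\in\{X,\X\}$.
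\begin{enumerate}
\item There is $a_Z\in W(A_Z)$ with $\sum_g g(a_Z)=1$.
\item The map $q_Z$ has a filtered, equivariant and stably $F$-linear section $s_Z$ such that $s_Zq_Z\sim1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We drop the index $Z$.

(1) All stabilizers on $\Spec A$ have order prime to $p$. A function equal to $1$ at one point and to $0$ on the rest of its orbit therefore has a trace that does not vanish there. So the image of the trace $A\to A^G$ lies in no maximal ideal, and some $a_0\in A$ has trace $1$. The trace of $[a_0]$ lies in $1+VW(A^G)$, so it is a unit. Divide $[a_0]$ by it.

(2) Lifting an adapted basis of $E$ gives a filtered $W$-linear section $s_0$. Then $\rho_0:=1-s_0q$ is a filtered retraction of $\mc L$ onto $W(A)$. Multiplication by $a$ on $W(A)$ is filtered, as $VW(A)$ is an ideal. So $\rho:=\tr(a\rho_0)$ is a negligible map, and by (1) it is again a retraction onto $W(A)$. Define $s$ by $sq=1-\rho$. It is an equivariant section, and it is filtered because $q(V\mc L)=VE$. As $q$ commutes with $V$, the equivariant map $s^\phi-s$ takes values in $W(A)$. Hence it equals $\tr(a(s^\phi-s))$.
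\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ll}]
By Lemma~\ref{l:split}, $\beta:=q_Xs_{\X}:D(\X)\to E_X$ is a stably $F$-linear stable isomorphism. Its components $\beta_{\et}$ and $\beta_{\lo}$ are stably $F$-linear as well. We show that $\beta_{\lo}$ is the required map.

\smallskip\noindent\textbf{Step I: $E_X^{\et}$ is projective.}
Since $F$ is bijective on $E_X^{\et}$, the operation $\theta\mapsto F^{-1}\theta F$ acts on $W$-linear maps $D(\X)\to E_X^{\et}$, and it commutes with $\tr$. We have $\beta_{\et}=F^{-1}\beta_{\et}^\phi F$, so $\beta_{\et}-F^{-n}\beta_{\et}F^n$ is a trace for $n=1$, and hence for all $n$. For large $n$ we have $F^nD(\X)\subset\#G\cdot D(\X)$ by \eqref{e:prank}. Then $F^{-n}\beta_{\et}F^n$ is $\#G$ times an equivariant map, so it is a trace. Thus $\beta_{\et}$ is a trace.

Composing with a stable inverse of $\beta$, we see that the identity of $E_X^{\et}$ is a trace. Every $W$-linear endomorphism of $E_X^{\et}$ is filtered, since $\Fil E_X^{\et}=pE_X^{\et}$. So $E_X^{\et}$ is projective, both as a filtered lattice and as a $W[G]$-module. It follows that $\beta_{\lo}$ is a stable isomorphism.

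\smallskip\noindent\textbf{Step II: a lift of $\beta$ to $D(X)$.}
Choose a $W$-linear map $f:D(\X)\to W(L)$ lifting $s_{\X}$. By \eqref{e:cocycles} and \eqref{e:prank}, for each $x$ there is a unique $\omega^\circ(x)\in W\Omega^1_{A_{\X}}$ such that $\omega^\circ(x)-df(x)$ is regular. The pair $(\omega^\circ(x),f(x))$ represents $x$. By uniqueness, $\omega^\circ$ is $W[G]$-linear.

The form $a_{\X}\omega^\circ(x)$ lies in $W\Omega^1_{A_{\X}}$, so its residue is zero. By Lemma~\ref{l:res}(1) and \eqref{e:pp} for the connected curve $X$, some element of $W\Omega^1_{A_X}$ has the same principal part. Choosing such elements on a basis, we get a $W$-linear map $\omega_0:D(\X)\to W\Omega^1_{A_X}$ such that
\[
\delta_0:=\omega_0-a_{\X}\omega^\circ
\]
takes regular values. Put $\omega:=\tr(\omega_0)$. Then $\delta:=\omega-\omega^\circ=\tr(\delta_0)$ takes regular values too. So
\[
\tilde\beta:D(\X)\to D(X),\qquad x\mapsto(\omega(x),f(x))
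\]
is a well-defined $W[G]$-linear map. It induces the same map to $H^1(X,W\mc O)$ as $\beta$. Consequently its local-local component is $\beta_{\lo}$, and its \'etale component is the composite of $\beta_{\et}$ with $E_X^{\et}\to D(X)^{\et}$, which is negligible by Step~I. Its third component takes values in $D(X)^{\mult}$, which lies in $\Fil D(X)$, is isotropic and is orthogonal to $D(X)^{\lo}$. Thus $\tilde\beta$ is filtered. By Lemma~\ref{l:proj}(2), the pullbacks of the cup product along $\tilde\beta$ and $\beta_{\lo}$ differ by a negligible form.

\smallskip\noindent\textbf{Step III: the cup products.}
Apply Lemma~\ref{l:res} to $X$ and to $\X$ and subtract:
\[
\langle\tilde\beta x,\tilde\beta y\rangle_X-\langle x,y\rangle_{\X}
=\res\big(f(x)\delta(y)-f(y)\delta(x)\big).
\]
Put $c(x,y):=\res(f(x)\delta_0(y))$. The map $\res$ is $G$-invariant, $f$ is equivariant modulo $W(\mf m)$, and $\delta_0$ takes regular values. So the right-hand side equals $\tr(c-c^t)(x,y)$. If $x\in\Fil D(\X)$, then $f(x)\in VW(L)+W(\mf m)$. The image of $f(x)\delta_0(y)$ at level one is then regular, so $c(x,y)\in pW$. Hence $c$ is filtered. Together with Step~II, this shows that $\beta_{\lo}$ is a stable isometry.
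\end{proof}

\section{Galois covers}\label{s:proof}
We keep the notation of Section~\ref{s:hkg} and abbreviate $\mc R:=\mc R_{X/Y}$. As $k$ is algebraically closed, $M\mapsto M^{F=1}$ is an exact equivalence from $W$-lattices with bijective $F$ to $\ZZ_p$-lattices. Let $T_X$ be the $\ZZ_p$-dual of $(D(X)^{\et})^{F=1}$. The cup product identifies $D(X)^{\ordi}$ with $\HH(T_X)$, compatibly with $F$.

\begin{Lemma}\label{l:ord}
There is an exact sequence
\begin{equation}\label{e:R}
0\to\mc R\to\mc F\to\ZZ_p[R]\to\ZZ_p\to0
\end{equation}
with $\mc F\cong\ZZ_p[G]^{r+\#S-1}$. Moreover, $T_X\oplus\mc F\cong\mc R\oplus\mc E$ for a projective $\ZZ_p[G]$-module $\mc E$.
\end{Lemma}
\begin{proof}
Let $\mc F$ be the kernel of the map $\ZZ_p[G]^r\oplus\ZZ_p[G]^S\to\ZZ_p[G]$ given by the formula defining $\mc R$. It is free of the stated rank, since one can solve for one of the $b_Q$. Projecting each $b_Q$ to $\ZZ_p[G/G_Q]$ gives a map $\mc F\to\ZZ_p[R]$. Its kernel is $\mc R$, and its image consists of elements of degree zero. Conversely, lift an element of degree zero to $(b_Q)$. Then $\sum b_Q\in I_G$, so $\sum b_Q=\sum a_i(g_i-1)+\sum b_Q'$ with $b'_Q\in I_{G,G_Q}$. Thus $((-a_i),(b_Q-b_Q'))\in\mc F$ is a preimage. This proves \eqref{e:R}.

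Take \'etale parts in \eqref{e:E} for $Z=X$, pass to $F$-invariants and dualize. We obtain
\[
0\to T_X\to\mc E\to\ZZ_p[R]\to\ZZ_p\to0,
\]
where $\mc E$ is projective by Theorem~\ref{t:ll}. Now apply Schanuel's lemma.
\end{proof}

\begin{Lemma}\label{l:char}
The virtual $k[G]$-module $\Delta:=[k\otimes\mc R]+[H^0(\X,\Omega)]-[H^0(X,\Omega)]$ has Brauer character $(r-g_Y)\,\mathrm{reg}_G+\nu$, where $\mathrm{reg}_G$ is the regular character.
\end{Lemma}
\begin{proof}
The residue sequence gives $[H^0(X,\Omega(R))]=[H^0(X,\Omega)]+[k[R]]-[k]$ and $H^0(\X,\Omega(R))=H^0(\X,\Omega)$. By \eqref{e:R},
\[
\Delta=(r+\#S-1)[k[G]]+[H^0(\X,\Omega(R))]-[H^0(X,\Omega(R))].
\]
On both curves $H^1(\Omega(R))=0$. Let $g\ne1$ have order prime to $p$. By the Lefschetz formula \cite{Do}, the Brauer character of $H^0(Z,\Omega(R))$ at $g$ equals $\sum_{gP=P}\lambda_P/(1-\theta_P)$. Here $\lambda_P$ and $\theta_P$ are the Teichm\"uller lifts of the eigenvalues of $g$ on the fibres at $P$ of $\Omega(R)$ and $\Omega$.

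The points of $R$ give the same terms for $X$ and $\X$. There are no other fixed points on $X$. The others on $\X$ lie in the fibre $\bigsqcup_QG/C_Q$ over $0$. Such a point of $\X_Q$, with tangent eigenvalue $\zeta=\theta_P^{-1}\neq1$, contributes
\[
\frac{\theta_P}{1-\theta_P}=\frac1{\zeta-1}=\sum_{i=0}^{c_Q-1}\frac{i}{c_Q}\zeta^i.
\]
These terms add up to $\nu(g)$.

For $g=1$ we use $\dim H^0(Z,\Omega(R))=\frac12\deg\Omega_Z+\#R$. Let $d$ be the degree of the different along $R$, which is the same for both curves. By Riemann--Hurwitz,
\[
\deg\Omega_X=\#G\,(2g_Y-2)+d,\qquad \deg\Omega_{\X}=-2\,\#G\,\#S+d+2\nu(1).
\]
Hence $\dim\Delta=(r-g_Y)\#G+\nu(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{l:ord} gives an isomorphism of polarized lattices $D(X)^{\ordi}\oplus\HH(\mc F)\cong\HH(\mc R)\oplus\HH(\mc E)$ commuting with $F$. Its component $D(X)^{\ordi}\to\HH(\mc R)$ commutes with $F$, and it is a stable isometry by Lemma~\ref{l:proj}(1). Adding a stable inverse of the map in Theorem~\ref{t:ll}, we get a stably $F$-linear stable isometry $\alpha_0:D(X)\to\MM$.

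Proposition~\ref{p:rigid}(1) gives $D(X)\oplus\HH(T_1)\cong\MM\oplus\HH(T_2)$. Comparing $\Fil$ modulo $p$ on both sides yields $[T_1/p]-[T_2/p]=\Delta$. By Lemma~\ref{l:char}, $\nu$ is an integral combination of characters of indecomposable projective modules. By definition it is also a non-negative rational combination of them. These characters are linearly independent, and they vanish on elements of order divisible by $p$. So $N_{X/Y}$ exists, and
\[
T_1\cong W[G]^{r-g_Y}\oplus N_{X/Y}\oplus T_2.
\]
Proposition~\ref{p:rigid}(2) now gives the required isomorphism, with $\alpha\sim\alpha_0$. In particular $\alpha$ is stably $F$-linear, and $\alpha^\phi=F\alpha F^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pgroup}]
The quotient of $G$ by the subgroup generated by the Frattini subgroup and the $G_Q$ is the group of an elementary abelian \'etale $p$-cover of $Y$. Its rank is at most $g_Y$. By Burnside's basis theorem we can take $r=g_Y$. All $c_Q$ equal $1$, so $\nu=0$.

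(1) The map $\alpha$ of Theorem~\ref{main} is now an isomorphism of polarized lattices. Hence $\alpha^\phi$ is a $W[G]$-isomorphism preserving the forms. Put $u:=\alpha(\alpha^\phi)^{-1}$. Then $\alpha F\alpha^{-1}=uF$ and $\alpha V\alpha^{-1}=Vu^{-1}$, and $u-1=(\alpha-\alpha^\phi)(\alpha^\phi)^{-1}$ is a trace.

(2) If $Y$ is ordinary, the Deuring--Shafarevich formula says that $T_X$ has rank $(g_Y+\#S-1)\#G-\#R+1$. By \eqref{e:R} this is the rank of $\mc R$. Projective modules are free here, so Lemma~\ref{l:ord} and the Krull--Schmidt theorem give $T_X\cong\mc R$. This settles the ordinary part.

By (1), $D(X)^{\lo}$ and $D(\X)$ have equal ranks. Apply Proposition~\ref{p:rigid} to a stable inverse of the map in Theorem~\ref{t:ll}. The modules $T_1,T_2$ are free of equal rank, so we get a stably $F$-linear isomorphism of polarized lattices $D(X)^{\lo}\cong D(\X)$. Define $u$ on $D(\X)$ as in (1). The element $\sum_g g$ kills $D(\X)$, since $\X/G$ is a union of projective lines. For every $W$-linear endomorphism $\theta$ of $D(\X)$ we therefore have
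\[
\tr(\theta)(x)\equiv\theta\Big(\sum_g g^{-1}x\Big)=0\pmod{I_GD(\X)}.
\]
Thus $u$ acts trivially on $D(\X)/I_GD(\X)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{explicit}]
(1) Passing to $\X_Q^\circ/G_{Q,1}\cong\PP^1$ shows that $\chi_Q$ lifts the $\#G_{Q,1}$-th power of the fundamental character at $Q$. So the given data determine $\nu$, as well as the genus and the ramification data of $\X_Q^\circ$. For a group with a cyclic $p$-Sylow subgroup, the genus and the ramification data determine the crystalline cohomology \cite[Theorem~1.1]{G3}. Apply this to $G_Q$ acting on $\X_Q^\circ$, and use Theorem~\ref{main} and Krull--Schmidt.

(2) As $\sum_g g$ kills $D(\X_Q)$, this is a lattice over
\[
W[G]/(\textstyle\sum_g g)\cong\{(a,b,c)\in W^3:\ a\equiv b\equiv c \bmod 2\}.
\]
This order has the same radical as $W^3$. By \cite{RR}, its indecomposable lattices correspond to the non-simple indecomposable representations of a quiver of type $D_4$, so there are eight. After extension of scalars to $W$, they are the three non-trivial characters, the three $I_{G,H}$ with $\#H=2$, $I_G$ and $I_G^\vee$. The last five have indecomposable and pairwise non-isomorphic reductions, of dimension greater than one. By \cite[Proposition~6.5]{G2},
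\[
H^1_{dR}(\X_Q)\cong k\otimes\big(I_{G,H_Q}^{\oplus(M_Q-m_Q)}\oplus(I_G\oplus I_G^\vee)^{\oplus(m_Q-1)/2}\big).
\]
By Krull--Schmidt the same formula holds for $D(\X_Q)$, with $W$ in place of $k$. Now apply Theorem~\ref{pgroup}.
\end{proof}

\section{Sharpness of the congruence}\label{s:sharp}
In this section we prove Theorem~\ref{sharp}. All counterexamples are covers of the $x$-line branched over $0$ and $\infty$, with uniformizers $x$ and $1/x$. For a curve $Z$, let $\Omega^{\mathrm{nil}}(Z):=VD(Z)^{\lo}/pD(Z)^{\lo}$. This is the space of holomorphic forms killed by a power of the Cartier operator $\mc C$, and $V$ acts on it as $\mc C$. Recall that $\mc C(h^p\omega)=h\,\mc C(\omega)$, and that $\mc C(x^j\,dx/x)$ equals $x^{j/p}\,dx/x$ if $p\mid j$ and $0$ otherwise.

\begin{Lemma}\label{l:quot}
Let $H$ be a normal subgroup of the $p$-group $G$. Suppose that an isomorphism as in part (1), respectively part (2), of Theorem~\ref{sharp} exists for all $G$-covers of $\PP^1$ \'etale outside $\{0,\infty\}$. Then for all such $G/H$-covers there is an isomorphism as in (1), respectively an equivariant isomorphism $\Omega^{\mathrm{nil}}(X)\cong H^0(\X,\Omega)$ commuting with $\mc C$.
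\end{Lemma}
\begin{proof}
The maximal pro-$p$ quotient of $\pi_1(\mathbb G_m)$ is free of infinite rank. So each such $G/H$-cover is $X/H$ for a connected $G$-cover $X$ \'etale outside $\{0,\infty\}$. Its HKG-covers are the $\X_Q/H$.

Let $Z\in\{X,\X\}$, let $\psi:Z\to Z/H$ be the quotient map and put $n_H:=\sum_{h\in H}h=\psi^*\psi_*$. The map $\psi^*$ is injective on holomorphic forms. Dually, $\psi_*$ is surjective on $H^1(\mc O)=D/VD$. Since $V$ is topologically nilpotent on $D^{\lo}$, the map $\psi_*$ is surjective on $D^{\lo}$, and hence on $\Omega^{\mathrm{nil}}$. Also $\psi^*$ is injective on $D(Z/H)$, as $\psi_*\psi^*=\#H$. Therefore
\[
D(Z/H)^{\lo}\cong n_HD(Z)^{\lo},\qquad \Omega^{\mathrm{nil}}(Z/H)\cong n_H\Omega^{\mathrm{nil}}(Z).
\]
An isomorphism as in (2) restricts to the images of $V$ on the local-local parts, that is, to $\Omega^{\mathrm{nil}}$. In both cases it remains to restrict to the images of the central element $n_H$.
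\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
If $\#G=2$, the generator acts on $D(\X)$ by $-1$, so $I_GD(\X)=2D(\X)$. The ``if'' part of (2) thus follows from Theorem~\ref{pgroup}(2). By Lemma~\ref{l:quot}, it remains to prove (1) for $G=\ZZ/p$, and to find covers with $\Omega^{\mathrm{nil}}(X)\not\cong H^0(\X,\Omega)$ for $G=\ZZ/p$ with $p$ odd and for the two groups of order $4$.

\smallskip\noindent\textbf{Case 1: $G=\ZZ/p$, $p$ odd, both statements.}
Let $X$ be $y^p-y=x^{p+1}+x^{-p-1}$. Both HKG-covers are the Hermitian curve $y^p-y=x^{p+1}$. Its holomorphic forms are spanned by the $x^iy^jdx$ with $i+j\le p-2$. Substituting $y=y^p-x^{p+1}$ shows that $\mc C$ kills all of them.

On $X$ the form $y\,dx$ has order $(p-3)(p+1)\ge0$ above $\infty$ and $p^2-3$ above $0$, so it is holomorphic. We have
\[
\mc C(y\,dx)=-\mc C\big((x^{p+2}+x^{-p})\,dx/x\big)=-x^{-2}dx\ne0,\qquad \mc C^2(y\,dx)=0.
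\]
Hence $\Omega^{\mathrm{nil}}(X)\not\cong H^0(\X,\Omega)$. Moreover, $I_G^2$ kills $y\,dx$. By Serre duality, $F$ is non-zero on $M/(VM+I_G^2M)$ for $M=D(X)^{\lo}$, while it is zero for $M=D(\X)$. This proves (1).

\smallskip\noindent\textbf{Case 2: $G=\ZZ/2$, statement (1).}
For $M=D(X)^{\lo}$ and $M=D(\X)$ we have $I_G^2M=4M\subset V^2M$. So it suffices to distinguish the modules $M/V^2M$, which are the $F$-nilpotent parts of $H^1(W_2\mc O)$.

For a curve $y^2+y=f(x)$ with $f\in k[x,x^{-1}]$ we use the covering by $\{x\ne\infty\}$ and $\{x\ne0\}$. In $W_2$ we have $[a+b]=[a]+[b]+V[ab]$. Since $y^4=y+f+f^2$ and $H^1(\PP^1,W_2\mc O)=0$, we get in cohomology
\[
F^2[x^jy]=[x^{4j}y]+V[x^{8j}(f+f^2)y],\qquad F^2V[x^jy]=V[x^{4j}y].
\]
Let $X$ be given by $f=x^5+x^{-5}$. Both HKG-covers are given by $f=x^5$.

For $f=x^5$, the classes of $x^jy$ with $j=-1,-2$ form a basis of $H^1(\mc O)$, and every other $x^jy$ is regular on one of the two charts. The formulas give $F^2=0$ on $H^1(W_2\mc O)$. For $X$, the basis consists of the $x^jy$ with $|j|\le2$, and again the others are regular on a chart. As $V:H^1(\mc O)\to H^1(W_2\mc O)$ is injective, we get $F^2[xy]=V[x^{-2}y]\ne0$ and $F^3[xy]=V[x^{-4}y]=0$.

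\smallskip\noindent\textbf{Case 3: $G=(\ZZ/2)^2$.}
Take the cover of Example~\ref{ex}. The components of $\X$ are supersingular elliptic curves, so $\mc C=0$ on $H^0(\X,\Omega)$. On $X$ the form $y_1dx$ is holomorphic, $\mc C(y_1dx)=\mc C(x^{-3}dx)=x^{-2}dx\neq0$, and $\mc C^2(y_1dx)=0$.

\smallskip\noindent\textbf{Case 4: $G=\langle\gamma\rangle\cong\ZZ/4$.}
Let $X$ be the cover attached to the Witt vector $(x^3,x^{-17})$:
\[
y_0^2+y_0=x^3,\qquad y_1^2+y_1=x^3y_0+x^{-17},\qquad\gamma(y_0,y_1)=(y_0+1,y_1+y_0).
\]
The curve $\X_0^\circ$ is $y^2+y=x^{17}$. Its holomorphic forms are spanned by the $x^jdx/x$ with $1\le j\le8$, so $\mc C^4$ kills them. The curve $\X_\infty$ is obtained by omitting $x^{-17}$. It has genus $6$, the form $dx$ has order $10$ at infinity, and $x,y_0,y_1$ have poles of orders $4,6,9$ there. So a basis of its holomorphic forms, with the action of $\mc C$, is
\[
y_1dx\mapsto xy_0dx\mapsto y_0dx\mapsto x\,dx\mapsto dx\mapsto0,\qquad x^2dx\mapsto0.
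\]
Since $(\gamma^2+1)(y_1dx)=dx$, we obtain $\mc C^4H^0(\X,\Omega)\subset(\gamma^2+1)H^0(\X,\Omega)$.

On $X$ the form $y_1dx$ is still holomorphic, as it has order $18-17$ above $0$. The term $x^{-17}$ adds $x^{-8}dx/x$ to its image under $\mc C$. Hence $\mc C^4(y_1dx)=dx+x^{-2}dx$ and $\mc C^5(y_1dx)=0$. But $\gamma^2+1$ is the trace to the elliptic curve $y_0^2+y_0=x^3$, so $(\gamma^2+1)H^0(X,\Omega)\subset k\,dx$. The inclusion found for $\X$ therefore fails for $\Omega^{\mathrm{nil}}(X)$.
\end{proof}

\end{document}
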